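\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnl}{\R^{n-1}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}

\title[Traces and anisotropic energies]
{Traces of fully anisotropic Orlicz--Sobolev spaces\\ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Traces, anisotropic Sobolev spaces, Orlicz spaces, convex domains,
Dirichlet problem}
\subjclass[2020]{46E35, 46E30, 35J25}

\begin{document}

\begin{abstract}
The boundary values of the functions $u$ with $\int_\Omega\Phi(\nabla u)<\infty$
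are determined. Here $\Omega\subset\Rn$ is any convex domain, and $\Phi$ is any
even convex function that vanishes only at the origin and satisfies the
$\Delta_2$- and $\nabla_2$-conditions. It need not be radial, nor a sum of
functions of one variable. The least energy of an extension is shown to be
comparable to an explicit double integral over the boundary, with constants
independent of $\Omega$. Neither growth condition can be omitted. Closed
formulas are given for half-spaces, for Sobolev spaces with a separate exponent
for each derivative, and for the compatibility condition at a corner. The proofs
use maximal estimates on boundary layers, Lipschitz truncation and a dyadic
decomposition of the energy density.
\end{abstract}

\maketitle

\section{Introduction}

The question treated here arises from the Dirichlet problem for anisotropic
elliptic equations. A model case, in a domain $\Omega\subset\Rn$ with boundary
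$\Gamma$, is
\begin{align}
  \sum_{i=1}^n\partial_i\bigl(|\partial_iu|^{p_i-2}\partial_iu\bigr)&=0
  \quad\text{in }\Omega,\label{model}\\
  u&=\varphi\quad\text{on }\Gamma.
\end{align}
It is solved by minimising an energy $\int_\Omega\Phi(\nabla u)$, here with
$\Phi(\xi)=\sum|\xi_i|^{p_i}/p_i$; cf.\ Marcellini \cite{Ma}. General convex
$\Phi$ lead to the fully anisotropic Orlicz--Sobolev spaces, studied by
Trudinger \cite{Tr} and Cianchi \cite{Ci}; the book \cite{CGSW} describes their
use for differential equations.

The minimisation can only begin if $\varphi$ has some extension of finite
energy, so one must ask which $\varphi$ have this property. For
$\Phi(\xi)=|\xi|^p$ with $p>1$, Gagliardo's theorem \cite{Ga} gives the
condition
\begin{equation}\label{gagliardo}
  \int_\Gamma\int_\Gamma
  \frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{n+p-2}}\,d\sigma(x)\,d\sigma(y)<\infty.
\end{equation}
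Lacroix \cite{La} extended this to radial $\Phi$. For other $\Phi$ it is
customary simply to assume that an extension exists. We know of no earlier
description of the traces for general $\Phi$ on a half-space, or for
\eqref{model} on a disc. One obstacle is that the finite energy class is not
invariant under changes of variables, so the boundary cannot be flattened.

The half-space $\{x_n>0\}$ shows what kind of answer to expect. For
\eqref{model} the condition there is
\begin{equation}
  \sum_{i<n}\int_{\Rnl}\int_\R
  \frac{|\varphi(x+se_i)-\varphi(x)|^{r_i}}{|s|^{r_i}}\,ds\,dx<\infty,
  \qquad r_i=1+p_i\Bigl(1-\frac1{p_n}\Bigr).
\end{equation}
Thus each tangential direction has its own smoothness and its own integral
exponent.

\bigskip

We shall solve the problem for all convex domains and all even convex $\Phi$
lying, in the sense of \eqref{low}--\eqref{up} below, between two powers. The
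criterion is a double integral like \eqref{gagliardo}, with a kernel computed
from $\Phi$ and $\Omega$.

Our layer estimate resembles that of Johnsen and Sickel \cite{JS} for mixed-norm
Lizorkin--Triebel spaces. They dominate the trace of the $j$th dyadic block of
$u$ by a maximal function throughout a layer at the matching depth. The layers
are disjoint, so the sum over $j$ turns into an integral in the normal variable.
Their right-inverse continues each block of the boundary function to that depth.

In \cite{JS} one family of dilations links depth to frequency. No such family
exists here, since the depth reached by an oscillation also depends on its
amplitude, and the axes of the level sets of $\Phi$ may turn. We therefore
decompose according to the \emph{energy density} $\lambda$, and give each level
$\lambda$ the geometry of the convex body $\{\Phi\le\lambda\}$. At a fixed level
the layer estimate is carried out along every ray that meets $\Gamma$. This
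gives
\begin{equation}\label{basic}
  \int_\Omega\beta_\lambda\,dz\le
  c_\rho\int_{\{|\nabla u|_\lambda>1/2\}}|\nabla u|_\lambda^{\rho}\,dz,
  \qquad \rho>1.
\end{equation}
Here $|\cdot|_\lambda$ is the gauge of $\{\Phi\le\lambda\}$, and
$\beta_\lambda(z)$ measures how much the boundary values seen from $z$ oscillate
in excess of what level $\lambda$ permits. Integration over $\lambda$ gives the
necessary condition. Conversely, $\varphi$ is split into blocks belonging to the
levels $2^k$, and each block is continued inwards until slopes of that level
have absorbed it.

\bigskip

The results are stated in Section~\ref{main}. Section~\ref{tools} prepares the
geometric tools, the maximal inequalities and a convergence criterion.
Section~\ref{proofs} contains the proofs, and Section~\ref{final} lists what is
left open.

\section{Traces of functions with finite anisotropic energy}\label{main}

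\subsection{The main theorems}
Throughout, $n\ge2$ and $\Omega\ne\Rn$ is a non-empty open convex set, possibly
unbounded. Its boundary $\Gamma$ has surface measure $\sigma$, and an outer unit
normal $\nu(x)$ for $\sigma$-a.e.\ $x$. Functions are real valued. By
$\cw(\Omega)$ we denote the functions that belong to $W^1_1$ on every bounded
open subset of $\Omega$. Each of them has a trace
$\gamma_0u\in L_{1,\loc}(\Gamma)$.

An \emph{integrand} is a convex, even function $\Phi\colon\Rn\to[0,\infty[$ that
vanishes only at $0$. We consider two growth conditions, with $L\ge1$, $p>1$ and
$q<\infty$:
\begin{alignat}{2}
  t^p\Phi(\xi)&\le L\,\Phi(t\xi)&\quad&\text{for }t\ge1,\ \xi\in\Rn,\label{low}\\
  \Phi(t\xi)&\le L\,t^q\Phi(\xi)&&\text{for }t\ge1,\ \xi\in\Rn.\label{up}
\end{alignat}
These are the global $\nabla_2$- and $\Delta_2$-conditions. No bound on $q/p$ is
imposed. The quantity to be determined is
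\begin{equation}
  E(\varphi)=\inf\Bigl\{\,\int_\Omega\Phi(\nabla u)\,dz\Bigm|
  u\in\cw(\Omega),\ \gamma_0u=\varphi\,\Bigr\},\qquad\inf\emptyset=\infty.
\end{equation}

For $\lambda>0$ we introduce a convex body, a norm and its unit ball,
\begin{equation}
  K_\lambda=\{\Phi\le\lambda\},\qquad
  N_\lambda(z)=\max_{\xi\in K_\lambda}\xi\cdot z,\qquad
  B_\lambda=\{N_\lambda\le1\}.
\end{equation}
To each $z\in\Omega$ we attach the following measure on $\Gamma$:
\begin{equation}
  d\omega^\lambda_z(x)=P_\lambda(z,x)\,d\sigma(x),\qquad
  P_\lambda(z,x)=\frac{(x-z)\cdot\nu(x)}{n\,|B_\lambda|\,N_\lambda(x-z)^n}.
\end{equation}
It is the distribution of the point where a ray from $z$ meets $\Gamma$, when
the direction is drawn uniformly from $B_\lambda$; see Lemma~\ref{exit}. For
$\varphi\in L_{1,\loc}(\Gamma)$ let
\begin{align}
  \beta_\lambda(z)&=\int_\Gamma\int_\Gamma
  \Bigl(\frac{|\varphi(x)-\varphi(y)|}{N_\lambda(x-z)+N_\lambda(y-z)}-1\Bigr)_+
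  d\omega^\lambda_z(x)\,d\omega^\lambda_z(y),\label{beta}\\
  T(\varphi)&=\int_0^\infty\int_\Omega\beta_\lambda(z)\,dz\,d\lambda .
\end{align}
By Tonelli's theorem this is a double integral of Gagliardo's type,
\begin{align}
  T(\varphi)&=\int_\Gamma\int_\Gamma
  \Bigl(\int_0^\infty I_\lambda\bigl(x,y,|\varphi(x)-\varphi(y)|\bigr)\,d\lambda\Bigr)
  d\sigma(x)\,d\sigma(y),\label{double}\\
  I_\lambda(x,y,h)&=\int_\Omega
  \Bigl(\frac{h}{N_\lambda(x-z)+N_\lambda(y-z)}-1\Bigr)_+
  P_\lambda(z,x)P_\lambda(z,y)\,dz.\label{kernel}
\end{align}
The kernel depends only on $\Phi$ and $\Omega$, and it is convex in $h$.

\begin{thm}\label{thm-main}
Let $\Phi$ be an integrand.
\begin{itemize}
\item[\rm(i)] If \eqref{low} holds, then every $u\in\cw(\Omega)$ satisfies
\[ T(\gamma_0u)\le c(p,L)\int_\Omega\Phi(2\nabla u)\,dz. \]
\item[\rm(ii)] If \eqref{up} holds, then every $\varphi\in L_{1,\loc}(\Gamma)$
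with $T(\varphi)<\infty$ is the trace of some $u\in\cw(\Omega)$ with
\[ \int_\Omega\Phi(\nabla u)\,dz\le c(n,q,L)\,T(\varphi). \]
\end{itemize}
So when both conditions hold, there is a $c$ depending only on $n,p,q,L$ such
that
\begin{equation}\label{equiv}
  c^{-1}T(\varphi)\le E(\varphi)\le c\,T(\varphi)
  \quad\text{for all }\varphi\in L_{1,\loc}(\Gamma).
\end{equation}
\end{thm}

For bounded $\Omega$, let $W^{1,\Phi}(\Omega)$ consist of the
$u\in W^1_1(\Omega)$ with $\int_\Omega\Phi(\nabla u)<\infty$.

\begin{cor}\label{cor-dir}
Let $\Omega$ be bounded and assume \eqref{low}--\eqref{up}. Then $\gamma_0$ maps
$W^{1,\Phi}(\Omega)$ onto $\{\,\varphi\in L_1(\Gamma)\mid T(\varphi)<\infty\,\}$.
These are exactly the Dirichlet data for which $\int_\Omega\Phi(\nabla u)$ has a
minimiser of finite energy.
\end{cor}

On $\Rn_+=\{z_n>0\}$ the integral over $z$ can be eliminated. We identify
$\Gamma$ with $\Rnl$ and write $\Delta_\zeta\varphi(x)=\varphi(x+\zeta)-\varphi(x)$.
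Let $\kappa_\lambda>0$ be given by $\Phi(\kappa_\lambda e_n)=\lambda$, and let
$S_\lambda(\zeta)$ be the $(n-1)$-dimensional volume of
$\{\,\eta\in\Rnl\mid N_\lambda(\eta)\le N_\lambda(\zeta)\,\}$. We write
$A\lesssim B$ for $A\le cB$, and $A\approx B$ when both $A\lesssim B$ and
$B\lesssim A$.

\begin{thm}\label{thm-half}
For $\Omega=\Rn_+$ and an integrand satisfying \eqref{low}--\eqref{up},
\begin{equation}
  E(\varphi)\approx T_0(\varphi):=\int_0^\infty
  \iint_{\{|\Delta_\zeta\varphi(x)|>N_\lambda(\zeta)\}}
  \frac{|\Delta_\zeta\varphi(x)|}{\kappa_\lambda S_\lambda(\zeta)}
  \,dx\,d\zeta\,d\lambda,
\end{equation}
with constants depending only on $n,p,q,L$.
\end{thm}

For $\Phi(\xi)=|\xi|^p$, integration over $\lambda$ shows that $T_0$ is a
constant multiple of the integral in \eqref{gagliardo}.

\subsection{Remarks on the growth conditions}
That \eqref{low} is needed is no surprise, as the traces of $W^1_1$ fill out
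$L_1$ \cite{Ga}. The need for \eqref{up} is less apparent. In the second example
below it comes from very fast growth in the normal direction alone.

\begin{prop}\label{prop-sharp}
Let $\Omega=\Rn_+$.
\begin{itemize}
\item[\rm(i)] The integrand $|\xi|$ satisfies \eqref{up}, but $T(\varphi)=\infty$
for every non-constant $\varphi$.
\item[\rm(ii)] For $n\ge3$ there are an integrand satisfying \eqref{low} and a
compactly supported $\varphi$ such that $T(t\varphi)<\infty$ and
$E(t\varphi)=\infty$ for all $t>0$.
\end{itemize}
\end{prop}

\subsection{Sobolev spaces with different exponents}
Now let
\begin{equation}\label{ortho}
  \Phi(\xi)=|\xi_1|^{p_1}+\dots+|\xi_n|^{p_n}.
\end{equation}
Each derivative is then measured in its own Lebesgue space, whereas in \cite{JS}
all derivatives are measured in one iterated norm. When all $p_i>1$,
Theorem~\ref{thm-main} applies on every convex domain. On the half-space the
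tangential exponents may also equal $1$. As usual $1/p+1/p'=1$.

\begin{thm}\label{thm-ortho}
Let $\Omega=\Rn_+$ and let $\Phi$ be given by \eqref{ortho}, with
$1\le p_i<\infty$ for $i<n$ and $1<p_n<\infty$. With $r_i=1+p_i/p_n'$,
\begin{equation}\label{ortho-eq}
  E(\varphi)\approx\sum_{i<n}\int_{\Rnl}\int_\R
  \frac{|\Delta_{se_i}\varphi(x)|^{r_i}}{|s|^{r_i}}\,ds\,dx .
\end{equation}
\end{thm}

The general kernel also contains the compatibility conditions between different
parts of the boundary. The simplest instance is a corner.

\begin{cor}\label{cor-corner}
Let $\Omega=\,]0,\infty[^2$ and let $\Phi$ be given by \eqref{ortho} with
$1<p_1,p_2<\infty$. Put $\varphi_1(s)=\varphi(s,0)$, $\varphi_2(t)=\varphi(0,t)$,
$r_1=1+p_1/p_2'$ and $r_2=1+p_2/p_1'$. Then, with all integrals over
$]0,\infty[^2$,
\begin{multline}
  E(\varphi)\approx\sum_{i=1}^2\iint
  \frac{|\varphi_i(s)-\varphi_i(t)|^{r_i}}{|s-t|^{r_i}}\,ds\,dt\\
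  +\iint\min\Bigl(\frac{|\varphi_1(s)-\varphi_2(t)|^{p_1}}{s^{p_1}},
  \frac{|\varphi_1(s)-\varphi_2(t)|^{p_2}}{t^{p_2}}\Bigr)\,ds\,dt .
\end{multline}
\end{cor}

For example, a jump at the corner gives a locally finite integral precisely when
$1/p_1+1/p_2>1$.

\begin{rem}[earlier work]
Radial integrands were treated by Lacroix \cite{La}, and under weaker growth
restrictions by Ka{\l}amajska and Krbec \cite{KK}. Corner conditions for
$p_1=p_2$ are classical \cite{Gr}. For the classical anisotropic spaces we refer
to \cite{BIN}.

When $p_1=\dots=p_{n-1}>1$, in particular in a half-plane,
Theorem~\ref{thm-ortho} is accessible by the trace method of real interpolation
\cite{LP,Pe}, and we claim no novelty for that case. For unequal tangential
exponents that method leaves an interpolation space of an intersection to be
identified. It does not apply directly to curved boundaries, or to integrands
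that do not split. There are integrands that no linear change of variables makes
comparable to a sum of functions of one variable; see Chlebicka and Nayar
\cite{CN}.

Recently Denk, Gmeineder and Stephan \cite{DGS} have studied how extra
integrability of $u$ itself affects the trace of an isotropic Sobolev function.
Their extension is non-linear, as is ours.
\end{rem}

\section{The geometry of a level set}\label{tools}

\subsection{Notation and preliminaries}
The gauge $|\xi|_\lambda=\inf\{t>0\mid\xi\in tK_\lambda\}$ is the norm dual to
$N_\lambda$. Since $\Omega$ is convex, a locally Lipschitz function on $\Omega$
has Lipschitz constant at most $c$ with respect to $N_\lambda$ if and only if
its gradient lies in $cK_\lambda$ a.e. This holds with $c=1$ for
\[ d_\lambda(z)=\min_{x\in\Gamma}N_\lambda(x-z). \]
Convexity of $\Phi$ gives, for $\lambda\le\mu$,
\begin{equation}\label{nested}
  K_\lambda\subset K_\mu\subset\tfrac\mu\lambda K_\lambda,\qquad
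  N_\lambda\le N_\mu\le\tfrac\mu\lambda N_\lambda .
\end{equation}
The conditions \eqref{low} and \eqref{up} imply, respectively,
\begin{alignat}{2}
  |\xi|_\lambda^p&\le L\,\Phi(\xi)/\lambda&\quad&\text{if }|\xi|_\lambda\ge1,
  \label{low2}\\
  K_\lambda&\subset L(\lambda/\mu)^{1/q}K_\mu&&\text{if }\lambda\le\mu.\label{up2}
\end{alignat}
In Lemma~\ref{crit} and Section~\ref{ext}, an integer subscript $k$ on $K$, $N$,
$d$, $P$, $\beta$ or $|\cdot|$ stands for $\lambda=2^k$.

Two standard facts on traces will be used. Let $D$ be a non-empty intersection of
$\Omega$ with an open Euclidean ball. It is convex, hence Lipschitz, so the trace
is continuous from $W^1_1(D)$ to $L_1(\partial D)$. First, Poincar\'e's
inequality gives
\begin{equation}\label{poinc}
  \|w\|_{W^1_1(D)}\le c_D\|\nabla w\|_{L_1(D)}
  \quad\text{if $w$ vanishes on at least half of $D$.}
\end{equation}
Secondly, let $u\in\cw(\Omega)$ and fix a direction. On almost every line in that
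direction which meets $\Omega$, the function $u$ is locally absolutely continuous
on the closed chord, and it equals $\gamma_0u$ at the end points. This follows by
approximation with smooth functions in $W^1_1(D)$.

\subsection{The exit measure}
We drop the index $\lambda$ when only one level occurs. For $z\in\Omega$ and
$\theta\ne0$, let $e(z,\theta)$ be the point where the ray
$\{z+t\theta\mid t>0\}$ meets $\Gamma$, if there is one.

\begin{lem}\label{exit}
Let $z\in\Omega$.
\begin{itemize}
\item[\rm(i)] For measurable $F\ge0$ one has
$\int_\Gamma F\,d\omega_z=|B|^{-1}\int_BF(e(z,\theta))\,d\theta$, where rays that
miss $\Gamma$ contribute $0$. In particular $\omega_z(\Gamma)\le1$.
\item[\rm(ii)] $\omega_z\{\,x\mid N(x-z)\le2d(z)\,\}\ge4^{-n}$.
\item[\rm(iii)] If $N(z'-z)=\varepsilon d(z)$ with $0<\varepsilon\le1/4$, then
$|P(z',x)-P(z,x)|\le c_n\varepsilon P(z,x)$.
\item[\rm(iv)] If $\lambda\le\mu\le2\lambda$, then $P_\mu\le2^nP_\lambda$ and
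$\beta_\mu\le4^n\beta_\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $(t,x)\mapsto t(x-z)$ is injective on $]0,\infty[\,\times\Gamma$ and
has Jacobian $t^{n-1}(x-z)\cdot\nu(x)$. Its value lies in $B$ exactly when
$t\le1/N(x-z)$. Integration over $t$ gives the formula.

(ii) Write $d=d(z)$, so that $z+dB\subset\overline\Omega$. Take
$x_0=z+d\theta_0\in\Gamma$ with $\theta_0\in B$, and let $\nu_0$ be an outer
normal to a supporting hyperplane of $\Omega$ at $x_0$. Then
$|\theta\cdot\nu_0|\le\theta_0\cdot\nu_0$ for all $\theta\in B$. Hence every
$\theta$ in $\frac34\theta_0+\frac14B\subset B$ satisfies
$\theta\cdot\nu_0\ge\frac12\theta_0\cdot\nu_0$. For these $\theta$ we have
$z+2d\theta\notin\Omega$, so $N(e(z,\theta)-z)\le2d$. Now apply (i).

(iii) Both points $z\pm(z'-z)/\varepsilon$ lie in $\overline\Omega$. Therefore
$|(z'-z)\cdot\nu(x)|\le\varepsilon\,(x-z)\cdot\nu(x)$. Moreover
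$|N(x-z')-N(x-z)|\le\varepsilon d(z)\le\varepsilon N(x-z)$. So the numerator and
the denominator of $P$ both change by a factor $1+O(\varepsilon)$.

(iv) By \eqref{nested}, $N_\mu\ge N_\lambda$ and $|B_\mu|\ge2^{-n}|B_\lambda|$.
\end{proof}

\subsection{Maximal inequalities}
The first inequality is the layer estimate on a single ray. The mean of $g$ over
$]0,s[$ is charged to the point at depth $s$.

\begin{lem}\label{hardy}
For $\rho>1$, $0<\ell\le\infty$ and measurable $g\ge0$ on $]0,\ell[$,
\begin{equation}
  \int_0^\ell\Bigl(\frac1s\int_0^sg(t)\,dt-1\Bigr)_+ds
  \le c_\rho\int_{\{g>1/2\}}g^\rho\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $H(s)$ be the mean of $g\ind_{\{g>1/2\}}$ over $]0,s[$. The integrand on the
left is at most $(H-\frac12)_+\le2^{\rho-1}H^\rho$. Now use Hardy's inequality in
$L_\rho$.
\end{proof}

Next comes the Lipschitz truncation of Liu \cite{Liu} and Acerbi and Fusco
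\cite{AF}. What matters here is that the constants depend neither on the norm nor
on the convex set.

\begin{lem}\label{trunc}
Let $U$ be locally Lipschitz on $\Omega$ with $|\nabla U|_\lambda\le c_0(1+\beta)$
a.e., where $0\le\beta\in L_1(\Omega)$. Then $U\in\cw(\Omega)$. Moreover, there
are a set $G\subset\Omega$ and a function $f$ on $\overline\Omega$, with Lipschitz
constant at most $c_nc_0$ with respect to $N_\lambda$, such that $f=U$ and
$\beta\le1$ on $\Omega\setminus G$, and
\begin{equation}\label{trunc-eq}
  |G|\le c_n\|\beta\|_{L_1},\qquad
  \int_\Omega|\nabla(U-f)|_\lambda\,dz\le c_nc_0\|\beta\|_{L_1}.
\end{equation}
\end{lem}

\begin{proof}
Put $g=|\nabla U|_\lambda$. For a convex set $D\subset\Omega$ of $N$-diameter at
most $R$,
\begin{equation}\label{pi}
  \int_D\int_D|U(z)-U(z')|\,dz\,dz'
  \le R\int_0^1\int_D\int_Dg((1-t)z+tz')\,dz\,dz'\,dt
  \le2^nR\,|D|\int_Dg .
\end{equation}
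For the last step one integrates first in $z'$ when $t\ge\frac12$, and first in
$z$ otherwise. In particular $U\in\cw(\Omega)$.

The balls of the metric space $(\Omega,N)$ are the convex sets
$\Omega\cap(z+RB)$. The homothety with centre $z$ and ratio $\frac12$ shows that
Lebesgue measure is doubling on this space, with constant $2^n$. Let $M$ be the
maximal operator formed with these balls. We use two standard facts about
doubling spaces. The operator $M$ is of weak type $(1,1)$ \cite[Thm.~2.2]{He}.
The Poincar\'e inequality \eqref{pi} implies that
\[ |U(z)-U(z')|\le c\,N(z-z')\bigl(Mg(z)+Mg(z')\bigr) \]
for $z,z'$ outside a null set \cite[Thm.~3.2]{HK}. In both statements the
constants depend only on the doubling and Poincar\'e constants, hence only on
$n$.

Let $G$ be the union of $\{M\beta>1\}$, the null set just mentioned, and the null
set where $\beta>M\beta$. Outside $G$ we have $Mg\le2c_0$, so there $U$ has
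Lipschitz constant at most $c_nc_0$. Let $f$ be McShane's extension of
$U|_{\Omega\setminus G}$, or $f=0$ if $G=\Omega$. Since $\nabla(U-f)=0$ a.e.\
outside $G$, the integral in \eqref{trunc-eq} is at most
$c_nc_0\int_G(1+\beta)$.
\end{proof}

\subsection{A convergence criterion}
The following lemma plays the role that the dyadic corona criterion has in
\cite{JS}.

\begin{lem}\label{crit}
Assume \eqref{up}. For $k\in\Z$ let $f_k$ be a function on $\overline\Omega$ with
Lipschitz constant at most $c_0$ with respect to $N_k$. Suppose that
\[ F:=\sum_{k\in\Z}2^k|E_k|<\infty,\quad\text{where}\quad
   E_k=\{\,z\in\Omega\mid|f_{k+1}(z)-f_k(z)|>c_0d_k(z)\,\}. \]
Then $f_k|_\Gamma$ converges in $L_{1,\loc}(\Gamma)$, for $k\to\infty$, to the
trace of some $u\in\cw(\Omega)$ with
$\int_\Omega\Phi(\nabla u)\le c(c_0,q,L)\,F$.
\end{lem}

\begin{proof}
Split $f_{k+1}-f_k=v_k+w_k$, where
\[ w_k=\max\bigl(-c_0d_k,\min(f_{k+1}-f_k,c_0d_k)\bigr). \]
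Then $w_k=0$ on $\Gamma$, and $v_k=0$ on $\Omega\setminus E_k$. The gradients of
$v_k$ and $w_k$ lie a.e.\ in $4c_0K_{k+1}\subset8c_0K_k$, and $\nabla v_k=0$
a.e.\ outside $E_k$. We define
\begin{equation}\label{series}
  u=f_0+\sum_{k\ge0}v_k-\sum_{k<0}w_k .
\end{equation}

For $k\ge0$ we have $K_k\subset2^kK_0$. Hence
$\|\nabla v_k\|_{L_1(\Omega)}\le c\,2^k|E_k|$, with $c$ depending on $\Phi$ but
not on $k$. Since $|E_k|\to0$, \eqref{poinc} shows that the first series
converges in $W^1_1(D)$ for every $D$ as there. For $k<0$, \eqref{up2} gives
$K_k\subset L2^{k/q}K_0$, and so $|w_k|\le c_0L2^{k/q}d_0$. Thus the second series
converges locally uniformly on $\overline\Omega$, and the series of its gradients
converges in $L_\infty$. Consequently $u\in\cw(\Omega)$. On $\Gamma$ the partial
sums of \eqref{series} reduce to the $f_k$, which proves the assertion about the
trace.

For $j<0$ we have $f_0-\sum_{j\le k<0}w_k=f_j+\sum_{j\le k<0}v_k$, and
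$\nabla f_j\to0$ uniformly for $j\to-\infty$. Therefore
$\nabla u=\sum_{k\in\Z}\nabla v_k$. Almost every $z$ belongs to only finitely many
$E_k$ with $k\ge0$. Almost everywhere outside $\bigcup E_k$ we have $\nabla u=0$.
If $k$ is the largest index with $z\in E_k$, then \eqref{up2} yields
\[ |\nabla u(z)|_k\le8c_0L\sum_{j\le k}2^{(j-k)/q}\le c . \]
By \eqref{up} this gives $\Phi(\nabla u(z))\le c\,2^k$. Hence
$\Phi(\nabla u)\le c\sum_k2^k\ind_{E_k}$ a.e., and it remains to integrate.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{The necessary condition}
We prove Theorem~\ref{thm-main}(i). Let $u\in\cw(\Omega)$ and
$\varphi=\gamma_0u$. Fix $\lambda$, and put $g=|\nabla u|_\lambda$ and
\[ a(z,x)=\frac{|\varphi(x)-u(z)|}{N(x-z)} . \]
The quotient in \eqref{beta} is at most $\max(a(z,x),a(z,y))$. So
Lemma~\ref{exit}(i) gives
\begin{equation}\label{nec1}
  \beta_\lambda(z)\le2\int_\Gamma(a(z,x)-1)_+\,d\omega_z(x)
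  =\frac2{|B|}\int_B\bigl(a(z,e(z,\theta))-1\bigr)_+\,d\theta .
\end{equation}

Fix $\theta\ne0$. The points $z$ whose ray meets $\Gamma$ are partitioned into
chords $\{x-s\theta\mid0<s<\ell\}$ with $x\in\Gamma$. On almost all of these
chords,
\[ a(x-s\theta,x)\le\frac1{sN(\theta)}\int_0^s|\theta\cdot\nabla u(x-t\theta)|\,dt
   \le\frac1s\int_0^sg(x-t\theta)\,dt . \]
We apply Lemma~\ref{hardy} on each chord and integrate over the chords. The
result is
\[ \int_\Omega\bigl(a(z,e(z,\theta))-1\bigr)_+\,dz
   \le c_\rho\int_{\{g>1/2\}}g^\rho\,dz , \]
with a right-hand side independent of $\theta$. Together with \eqref{nec1} this
proves \eqref{basic}.

Now take $\rho=(1+p)/2$. If $|\xi|_\lambda>\frac12$, then $\lambda<\Phi(2\xi)$ and
\eqref{low2} applies to $2\xi$. As $\rho<p$,
\[ \int_{\{\lambda\,\mid\,|\xi|_\lambda>1/2\}}|\xi|_\lambda^\rho\,d\lambda
   \le\int_0^{\Phi(2\xi)}\Bigl(\frac{L\,\Phi(2\xi)}\lambda\Bigr)^{\rho/p}d\lambda
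   =c\,\Phi(2\xi). \]
Integration of \eqref{basic} over $\lambda$ therefore gives the claim.

\subsection{The extension}\label{ext}
We prove Theorem~\ref{thm-main}(ii). Let $\varphi\in L_{1,\loc}(\Gamma)$ with
$T(\varphi)<\infty$, and put $b_k=\int_\Omega\beta_k\,dz$. By
Lemma~\ref{exit}(iv),
\begin{equation}\label{bk}
  \sum_{k\in\Z}2^kb_k\le2\cdot4^n\,T(\varphi).
\end{equation}

\subsubsection{Averages at a single level}
We use a localised form of mean value interpolation; cf.\ Dyken and Floater
\cite{DF}. For $k\in\Z$ let
\[ W_k(z,x)=\Bigl(3-\frac{N_k(x-z)}{d_k(z)}\Bigr)_+P_k(z,x),\qquad
   U_k(z)=\frac1{Z_k(z)}\int_\Gamma W_k(z,x)\varphi(x)\,d\sigma(x), \]
where $Z_k(z)=\int_\Gamma W_k(z,x)\,d\sigma(x)$. Here $W_k\le2P_k$, and
$Z_k\ge4^{-n}$ by Lemma~\ref{exit}(ii). We claim that $U_k$ is locally Lipschitz
in $\Omega$, and that
\begin{equation}\label{Uk}
  |\nabla U_k|_k\le c_n(1+\beta_k),\qquad
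  |U_{k+1}-U_k|\le c_n(1+\beta_k)\,d_k .
\end{equation}

To see this, let $\Gamma_z=\{\,x\in\Gamma\mid N_k(x-z)\le6d_k(z)\,\}$ and
\[ O(z)=\int_{\Gamma_z}\int_{\Gamma_z}|\varphi(x)-\varphi(y)|\,
   P_k(z,x)P_k(z,y)\,d\sigma(x)\,d\sigma(y). \]
This function is locally bounded in $\Omega$. By \eqref{beta} it satisfies
$O\le12\,d_k(1+\beta_k)$.

Suppose $N_k(z'-z)=\varepsilon d_k(z)$ with $\varepsilon\le1/4$. If
$N_k(x-z)>4d_k(z)$, the first factor of $W_k$ vanishes at both $(z,x)$ and
$(z',x)$. Otherwise its two values differ by at most $7\varepsilon$. With
Lemma~\ref{exit}(iii) we obtain
\[ |W_k(z',x)-W_k(z,x)|\le c_n\varepsilon\,P_k(z,x)\ind_{\Gamma_z}(x). \]
Because $\varphi(x)-\varphi(y)$ is antisymmetric,
\[ U_k(z')-U_k(z)=\iint(\varphi(x)-\varphi(y))\,
   \frac{(W_k(z',x)-W_k(z,x))\,W_k(z,y)}{Z_k(z')Z_k(z)}\,d\sigma(x)\,d\sigma(y). \]
Hence $|U_k(z')-U_k(z)|\le c_nN_k(z'-z)\,O(z)/d_k(z)$. This gives the local
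Lipschitz property and the first inequality in \eqref{Uk}.

By \eqref{nested} and Lemma~\ref{exit}(iv),
$W_{k+1}(z,x)\le2^{n+1}P_k(z,x)\ind_{\Gamma_z}(x)$. So the identity
\[ U_{k+1}(z)-U_k(z)=\iint(\varphi(x)-\varphi(y))\,
   \frac{W_{k+1}(z,x)\,W_k(z,y)}{Z_{k+1}(z)Z_k(z)}\,d\sigma(x)\,d\sigma(y) \]
yields $|U_{k+1}-U_k|\le c_nO$. This is the second inequality.

By \eqref{Uk} and Lemma~\ref{trunc}, $U_k\in\cw(\Omega)$. Its trace is $\varphi$.
Indeed, let $\delta(z)$ be the Euclidean distance to $\Gamma$. For fixed $k$ the
probability density $W_k(z,\cdot)/Z_k(z)$ is bounded by $c\,\delta(z)^{1-n}$ and
supported where $|x-z|\le c\,\delta(z)$. So $U_k(z)\to\varphi(x)$ when $z$ tends
non-tangentially to a Lebesgue point $x$ of $\varphi$. Locally $\Gamma$ is a
Lipschitz graph, and the trace is the limit along almost every vertical line.

\subsubsection{Summation over the levels}
Lemma~\ref{trunc}, applied to $U_k$ and $\beta_k$, gives functions $f_k$ and sets
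$G_k$ with $|G_k|\le c_nb_k$. Each $f_k$ has Lipschitz constant at most $c_n$ with
respect to $N_k$. Outside $G_k\cup G_{k+1}$, \eqref{Uk} gives
\[ |f_{k+1}-f_k|=|U_{k+1}-U_k|\le c_nd_k . \]
So for a suitable $c_0=c_0(n)$, the sets in Lemma~\ref{crit} satisfy
$E_k\subset G_k\cup G_{k+1}$. By \eqref{bk}, $\sum2^k|E_k|\le c_nT(\varphi)$.
Lemma~\ref{crit} now provides a $u\in\cw(\Omega)$ with
\[ \int_\Omega\Phi(\nabla u)\,dz\le c(n,q,L)\,T(\varphi),\qquad
   \gamma_0u=\lim_{k\to\infty}f_k|_\Gamma . \]

It remains to identify the limit. From \eqref{trunc-eq} and $K_k\subset2^kK_0$ we
get $\|\nabla(U_k-f_k)\|_{L_1(\Omega)}\le c\,2^kb_k$ for $k\ge0$, and this tends
to $0$. Moreover $U_k-f_k$ vanishes outside $G_k$, and $|G_k|\to0$. By
\eqref{poinc}, $U_k-f_k\to0$ in every $W^1_1(D)$. Since $\gamma_0U_k=\varphi$, it
follows that $f_k|_\Gamma\to\varphi$ in $L_{1,\loc}(\Gamma)$. This proves (ii).

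Finally \eqref{equiv} follows from (i), (ii) and $\Phi(2\xi)\le L2^q\Phi(\xi)$.

\subsection{On Corollary~\ref{cor-dir}}
The first statement is immediate from \eqref{equiv}. By \eqref{low},
$\Phi(\xi)\ge c|\xi|^p$ for $|\xi|\ge1$. So a minimising sequence with trace
$\varphi$ is bounded in $W^1_p(\Omega)$, and a subsequence converges weakly. The
limit has trace $\varphi$, and it is a minimiser because $\Phi$ is convex.

\subsection{Proof of Theorem~\ref{thm-half}}\label{flat}
Let $\Omega=\Rn_+$ and let $\Phi$ be any integrand. Fix $\lambda$ and $x\ne y$ in
$\Gamma$, and put $R=N(x-y)$. We shall prove that, with constants depending only
on $n$,
\begin{equation}\label{flat-eq}
  \frac{h\,\ind_{\{h>4\sqrt n R\}}}{\kappa_\lambda S_\lambda(x-y)}
  \lesssim I_\lambda(x,y,h)\lesssim
  \frac{h\,\ind_{\{h>R\}}}{\kappa_\lambda S_\lambda(x-y)} .
\end{equation}
Note that $I_\lambda=0$ for $h\le R$, by the triangle inequality.

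John's theorem gives a linear map $A$ with $|Az|\le N(z)\le\sqrt n\,|Az|$. After
composing with an orthogonal map we may assume that $A\Rn_+=\Rn_+$. Then
$(Az)_n=lz_n$ for some $l>0$. If $J$ is the Jacobian of $A$ on $\Gamma$, then
$|\det A|=lJ$. It follows that
\[ |B|\approx\frac1{lJ},\qquad S_\lambda(x-y)\approx\frac{R^{n-1}}J,\qquad
   \frac1l\approx\max_{z\in B}z_n=|e_n|_\lambda=\frac1{\kappa_\lambda}. \]
With $X=Ax$, $Y=Ay$ and $Z=Az$ we therefore have
\begin{equation}\label{PP}
  P(z,x)P(z,y)\,dz\approx\frac Jl\,\frac{Z_n^2\,dZ}{|Z-X|^n\,|Z-Y|^n}.
\end{equation}

Let $R_0=|X-Y|\approx R$. For the upper bound it suffices, by symmetry, to
integrate over the $Z$ that are closer to $X$ than to $Y$. With $t=|Z-X|$ we have
$Z_n\le t$ and $|Z-Y|\ge\max(t,R_0/2)$ there. The first factor in \eqref{kernel}
is at most $h/|Z-Y|$. Hence
\[ I_\lambda\lesssim\frac{hJ}l\int_0^\infty\frac{t\,dt}{\max(t,R_0/2)^{n+1}}
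   \approx\frac{hJ}{l\,R^{n-1}} . \]
For the lower bound we integrate only over the Euclidean ball with radius $R_0/4$
and centre $\frac12(X+Y)+\frac12R_0e_n$. On this ball $Z_n\ge R_0/4$, while
$|Z-X|$ and $|Z-Y|$ are at most $R_0$. If $h>4\sqrt nR$, the first factor in
\eqref{kernel} is at least $h/(4\sqrt nR)$ there. So
$I_\lambda\gtrsim hJ/(lR^{n-1})$, and \eqref{flat-eq} is proved.

By \eqref{double} we obtain, for every integrand,
\begin{equation}\label{TT0}
  T(\varphi)\lesssim T_0(\varphi)\lesssim T(4\sqrt n\,\varphi).
\end{equation}
Under \eqref{up} one has $E(4\sqrt n\,\varphi)\lesssim E(\varphi)$. So the theorem
follows from \eqref{equiv}.

\subsection{Proof of Theorem~\ref{thm-ortho}}
For \eqref{ortho} we have $\kappa_\lambda=\lambda^{1/p_n}$ and
\[ m_\lambda(z)\le N_\lambda(z)\le n\,m_\lambda(z),\quad\text{where}\quad
   m_\lambda(z)=\max_i\lambda^{1/p_i}|z_i| . \]
Hence
$S_\lambda(\zeta)\approx m_\lambda(\zeta)^{n-1}\prod_{i<n}\lambda^{-1/p_i}$.

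\subsubsection{The upper bound for $E$}
Condition \eqref{up} holds also when some $p_i=1$. So
Theorem~\ref{thm-main}(ii) and \eqref{TT0} give $E\lesssim T_0$.

The difference $\Delta_\zeta\varphi$ is a sum of translates of the
$\Delta_{\zeta_ie_i}\varphi$, $i<n$. Where
$|\Delta_\zeta\varphi|>N_\lambda(\zeta)$, the summand of largest modulus is at
least $|\Delta_\zeta\varphi|/n>\lambda^{1/p_i}|\zeta_i|/n$ in modulus. With
$h_i=|\Delta_{\zeta_ie_i}\varphi(x)|$ this gives
\[ \int_{\{|\Delta_\zeta\varphi|>N_\lambda(\zeta)\}}|\Delta_\zeta\varphi|\,dx
   \le n\sum_{i<n}\int_{\{nh_i>\lambda^{1/p_i}|\zeta_i|\}}h_i\,dx . \]
The $i$th term depends on $\zeta$ only through $\zeta_i$. The integral of
$1/S_\lambda(\zeta)$ over the other $n-2$ components is comparable to
$1/|\zeta_i|$, as one sees by substituting $\eta_j=\lambda^{1/p_j}\zeta_j$.
Finally, since $p_n>1$,
\[ \frac{h_i}{|\zeta_i|}\int_0^{(nh_i/|\zeta_i|)^{p_i}}\lambda^{-1/p_n}\,d\lambda
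   =c\,\Bigl(\frac{h_i}{|\zeta_i|}\Bigr)^{r_i}. \]
So $T_0$, and hence $E$, is bounded by a constant times the sum in
\eqref{ortho-eq}.

\subsubsection{The lower bound for $E$}
By restricting $u$ to almost every half-plane parallel to $e_i$ and $e_n$, we may
assume that $n=2$. Write $q=p_2$ and $r=r_1$. If $p_1>1$, Theorem~\ref{thm-half}
applies. Since $N_\lambda(\zeta)=\lambda^{1/p_1}|\zeta|$ and
$S_\lambda(\zeta)=2|\zeta|$, we find that $T_0$ equals $q'/2$ times the integral
in \eqref{ortho-eq}.

Let $p_1=1$, so that $r=1+1/q'$. Let $u$ have finite energy and trace $\varphi$,
and put $H(x,t)=t^{-1}\int_0^t|\partial_2u(x,\tau)|\,d\tau$. For almost all
$x\in\R$ and $s,t>0$,
\begin{equation}\label{three}
  h:=|\Delta_s\varphi(x)|\le tH(x,t)+tH(x+s,t)+\int_x^{x+s}|\partial_1u(y,t)|\,dy .
\end{equation}
To the pair $(s,t)$ we assign the level $\lambda=(t/s)^{q'}$, for which
$s\lambda=t\lambda^{1/q}$. Then
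\[ c\,\Bigl(\frac hs\Bigr)^r=\frac1s\int_0^\infty\lambda\,
   \ind_{\{h>3s\lambda\}}\,dt . \]
If $h>3s\lambda$, one of the three terms in \eqref{three} exceeds $s\lambda$. We
fix the depth $t$ and integrate $\lambda\,dx\,ds/s$ over each of these three
events.

The first event is $H(x,t)^q>\lambda$. It contributes
$\frac1{q'}\int H(x,t)^q\,dx$, and so does the second, after a translation in
$x$. By Hardy's inequality, the integral of this over $t$ is at most
$c\|\partial_2u\|_{L_q}^q$.

For the third event we use a counting argument in the spirit of Cohen, Dahmen,
Daubechies and DeVore \cite{CDDD}. Let $f=|\partial_1u(\cdot,t)|$, which is
integrable for a.e.\ $t$. Let $w(s)=s\lambda=t^{q'}s^{1-q'}$; this is a negative
power of $s$. Call a dyadic interval $Q$ heavy if $\int_Qf>\frac12w(|Q|)$. If
$\int_x^{x+s}f>w(s)$, then $[x,x+s]$ meets a heavy $Q$ with $s\le|Q|<2s$. The
pairs $(x,s)$ associated with a given $Q$ contribute at most $c\,w(|Q|)$.

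The lengths of the heavy intervals are bounded from below, so each contains a
minimal one. The minimal ones are disjoint. The sum of $w(|Q|)$ over all dyadic
$Q$ containing a minimal $Q_0$ is a geometric series, bounded by
$c\,w(|Q_0|)\le2c\int_{Q_0}f$. So the third event contributes at most
$c\int f\,dx$. Integration over $t$ gives $c\|\partial_1u\|_{L_1}$, and the proof
is complete.

\subsection{Proof of Corollary~\ref{cor-corner}}
We estimate $I_\lambda$ as in Section~\ref{flat}, now with
$A=\operatorname{diag}(\lambda^{1/p_1},\lambda^{1/p_2})$. This map preserves the
quadrant, and $|Az|\approx N_\lambda(z)$.

Suppose $x,y$ lie on the same side. The upper bound in \eqref{flat-eq} remains
valid, as the region of integration is smaller. So does the lower bound, with
another constant in the indicator function, because the ball used for it lies in
the quadrant. Integration over $\lambda$ gives the first two terms of the
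corollary.

Let $x=(s,0)$ and $y=(0,t)$, and put
$R=N_\lambda(x-y)\approx m_\lambda(s,t)$. In place of \eqref{PP} we have
\[ P(z,x)P(z,y)\,dz\approx\frac{Z_1Z_2\,dZ}{|Z-X|^2\,|Z-Y|^2}. \]
Since $Z_2\le|Z-X|$ and $Z_1\le|Z-Y|$, the previous argument gives
\[ I_\lambda\lesssim h\,\ind_{\{h>R\}}\int_0^\infty\frac{d\tau}{\max(\tau,R)^2}
   \approx\frac hR\,\ind_{\{h>R\}} . \]
Integration over $Z\in[R,2R]^2$ gives $I_\lambda\gtrsim h/R$ when $h>CR$, for a
suitable constant $C$.

Now $m_\lambda(s,t)<h$ means that
$\lambda<\lambda_*:=\min((h/s)^{p_1},(h/t)^{p_2})$. For such $\lambda$,
\[ 1\le h/m_\lambda(s,t)\le(\lambda_*/\lambda)^{1/\min(p_1,p_2)} . \]
Multiplying $h$ by a constant changes $\lambda_*$ only by a bounded factor. Hence
$\int_0^\infty I_\lambda\,d\lambda\approx\lambda_*$, and the corollary follows
from \eqref{equiv}.

\subsection{Counterexamples}
We prove Proposition~\ref{prop-sharp}. For $\Phi(\xi)=|\xi|$ one has
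$\kappa_\lambda=\lambda$, while $S_\lambda(\zeta)$ is independent of $\lambda$. So
the $\lambda$-integral in $T_0$ diverges at $0$ whenever
$\Delta_\zeta\varphi(x)\ne0$. By \eqref{TT0} this proves (i).

For (ii), let $m=n-1\ge2$ and
\[ \Phi(\xi',\xi_n)=|\xi'|^m+\Theta(|\xi_n|),\qquad\Theta(t)=t^m\exp(e^t). \]
This integrand satisfies \eqref{low} with $p=m$. We have
$N_\lambda(\zeta)=\lambda^{1/m}|\zeta|$, $S_\lambda(\zeta)=c|\zeta|^m$ and
$1/\kappa_\lambda\lesssim1+\lambda^{-1/m}$. Hence
\begin{equation}\label{ce}
  T(\varphi)\lesssim T_0(\varphi)\lesssim\int_{\R^m}
  \Bigl(\frac{\|\Delta_\zeta\varphi\|_{L_{m+1}}^{m+1}}{|\zeta|^{2m}}
  +\frac{\|\Delta_\zeta\varphi\|_{L_m}^m}{|\zeta|^{2m-1}}\Bigr)\,d\zeta .
\end{equation}

Choose $a$ with $1-\frac1m<a<1-\frac1{m+1}$. Let $\varphi$ have compact support,
be smooth away from $0$, and equal $(\log(1/|x|))^a$ near $0$. Splitting the
integrals at $|x|=2|\zeta|$ one finds, for small $|\zeta|$,
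\[ \|\Delta_\zeta\varphi\|_{L_{m+1}}^{m+1}
   \lesssim|\zeta|^m\Bigl(\log\frac1{|\zeta|}\Bigr)^{(a-1)(m+1)},\qquad
   \|\Delta_\zeta\varphi\|_{L_m}^m\lesssim|\zeta|^m\log\frac1{|\zeta|}. \]
For large $|\zeta|$ both norms are bounded. As $(1-a)(m+1)>1$, \eqref{ce} is
finite for every multiple of $\varphi$.

Suppose that $t\varphi$, with $t>0$, is the trace of some $u$ of finite energy.
For a.e.\ $\tau\in\,]0,1[$ the function $v=u(\cdot,\tau)$ has
$\nabla v\in L_m(\R^m)$. By Jensen's inequality it also satisfies
\[ \int_{\R^m}\Theta(|v-t\varphi|)\,dx
   \le\int_{\R^m}\int_0^1\Theta(|\partial_nu|)\,dx_n\,dx<\infty . \]
Consider means over the annuli $D_j=\{2^{-j-1}<|x|<2^{-j}\}$ for $j\to\infty$. By
Jensen's inequality again, the mean of $|v-t\varphi|$ is at most
$\Theta^{-1}(c2^{jm})=O(\log j)$. By Poincar\'e's inequality, the means of $v$
over $D_j$ and $D_{j+1}$ differ by at most
$c\|\nabla v\|_{L_m(D_j\cup D_{j+1})}$. So H\"older's inequality shows that the
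mean of $v$ over $D_j$ is $O(j^{1-1/m})$. But the mean of $\varphi$ is comparable
to $j^a$, and $a>1-1/m$. This contradiction proves (ii).

\section{Final remarks}\label{final}

The functional $T$ transforms under affine changes of variables in the same way
as the energy. So no regularity of $\Gamma$ beyond convexity enters, and the
constants in \eqref{equiv} do not deteriorate for thin domains. This uniformity
is essential to the proof, for in the norms $N_\lambda$ even a disc becomes
arbitrarily thin as $\lambda$ varies.

Three questions are not settled here. The first concerns non-convex domains. The
proof of necessity needs only the rays, but the extension relies on convexity
through Lemmas~\ref{exit} and~\ref{trunc}. The second concerns integrands with
linear growth in some directions. Theorem~\ref{thm-ortho} suggests that
\eqref{low} matters only transversally to the boundary, but we have proved this
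only for \eqref{ortho} on a half-space. The third concerns integrands without the
$\Delta_2$-condition. For these, Theorem~\ref{thm-main}(i) still gives a necessary
condition when \eqref{low} holds, while Proposition~\ref{prop-sharp} shows that a
different functional is needed for a characterisation.

\end{document}
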